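\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Product Set Growth via Medians and Tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65; 20F67, 20E08}
\keywords{product sets, growth, hyperbolic groups, acylindrical actions, medians}

\begin{document}

\begin{abstract}
Delzant and Steenbock showed that a finite subset $U$ of a hyperbolic group $G$ either generates a virtually cyclic group or satisfies $|U^n|\ge(\alpha|U|)^{[(n+1)/2]}$, where $\alpha>0$ depends only on $G$. We give a short proof, modelled on the fact that a finite tree has more leaves than branch points. It yields the stronger inequality $|WU^2|\ge\alpha|W||U|$ for every finite $W\subset G$. The argument extends to acylindrical actions on hyperbolic spaces, where it removes the logarithmic loss from their estimate.
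\end{abstract}

\maketitle

\section{Introduction}

For finite subsets $W$ and $U$ of a group, we write $WU=\{wu\mid w\in W,\,u\in U\}$, and $U^n$ for the $n$-fold product $U\cdots U$. In a free group, the powers of a set are large unless the set lies in a cyclic subgroup. After work of Chang \cite{Cha08} and Razborov \cite{Raz14}, the sharp form of this statement was found by Safin \cite{Saf11}. Button \cite{But13} carried Safin's method over to free products, and Delzant and Steenbock \cite{DS20} to hyperbolic groups and acylindrical actions.

That method analyses equations $u_1vw_1=u_2vw_2$ by means of periodic words, and its geometric version needs a good deal of small cancellation theory. We obtain the three growth theorems of \cite{DS20} by a direct count.

\subsection{Hyperbolic groups}

Our main purpose is to give a simple proof of the following theorem. Square brackets denote the integer part, and finite groups count as virtually cyclic.

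\begin{thm}[{\cite[Theorem 1.1]{DS20}}]\label{T: powers}
Let $G$ be a hyperbolic group. There is $\alpha>0$ with the following property. If $U\subset G$ is finite and $\langle U\rangle$ is not virtually cyclic, then
$$|U^n|\ge(\alpha|U|)^{[(n+1)/2]}\quad\text{for all }n\ge1.$$
\end{thm}

We prove a stronger statement, which is suited to induction.

\begin{thm}\label{T: expansion}
Let $G$ be a hyperbolic group. There is $\alpha\in(0,1]$ with the following property. If $U\subset G$ is finite and $\langle U\rangle$ is not virtually cyclic, then
\begin{equation}\label{E: main}
|WU^2|\ge\alpha\,|W|\,|U|\quad\text{for every finite }W\subset G.
\end{equation}
\end{thm}

Taking $W=U^n$ gives $|U^{n+2}|\ge\alpha|U|\,|U^n|$. Since $|U^2|\ge|U|\ge\alpha|U|$, Theorem \ref{T: powers} follows with the same $\alpha$.

\begin{ex}[cf. \cite{Saf11}]
Let $U=\{g,g^2,\ldots,g^r,h\}$, where $g,h$ is a basis of a free group. Then $|U^2|\le4|U|$, so $U^2$ cannot be replaced by $U$ in \eqref{E: main}. Sets of this kind also show that the exponent in Theorem \ref{T: powers} is sharp.
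\end{ex}

\begin{rem}
For two factors contained in the ball of radius $r\ge1$ of a hyperbolic group, Saks and Yehuda \cite{SY26} prove that $|WU|\ge c|W||U|/r$. Theorem \ref{T: expansion} says that one more factor $U$ eliminates the dependence on the radius.
\end{rem}

\subsection{Acylindrical actions on hyperbolic spaces}

Let $\delta>0$, and let $G$ act by isometries on a geodesic space $X$ that is $\delta$--hyperbolic in the sense of \eqref{E: four points} below.

\begin{df}[cf. \cite{Bow08,DGO17,DS20}]\label{D: acylindrical}
Let $\kappa\ge\delta$ and $N\ge1$. The action is \emph{$(\kappa,N)$--acylindrical} if, whenever $|x-y|\ge\kappa$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $100\delta$.
\end{df}

Given a finite non-empty $U\subset G$, choose a point $x_0$ at which the function $x\mapsto\frac1{|U|}\sum_{u\in U}|ux-x|$ is within $\delta$ of its infimum. Following \cite{DS20}, we call $\lambda_0(U):=\max_{u\in U}|ux_0-x_0|$ the \emph{displacement} of $U$.

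\begin{thm}\label{T: acylindrical}
Suppose that the action is $(\kappa,N)$--acylindrical. Let $U\subset G$ be a finite set that lies in no infinite virtually cyclic subgroup and satisfies $\lambda_0(U)\ge10^4\kappa$. Then \eqref{E: main} holds with
$$\alpha=\frac{\delta}{10^4N\kappa}.$$
In particular, $|U^n|\ge(\alpha|U|)^{[(n+1)/2]}$ for all $n\ge1$.
\end{thm}

\begin{rem}
This strengthens \cite[Theorem 1.14]{DS20}, where the hypothesis is $\lambda_0(U)\ge10^{14}\kappa\log_2(2|U|)$ and $\alpha$ is divided by $\log_2^6(2|U|)$. Kerr \cite{Ker21} removed the logarithms when $X$ is a quasi-tree. Coulon and Steenbock \cite{CS22} proved a variant in which the loss is of the order of $\inf_x\max_{u\in U}|ux-x|$ instead. To our knowledge, the estimate without loss is new for general $X$.
\end{rem}

\subsection{Acylindrical actions on trees}

The next statement contains \cite[Theorem 1.11]{DS20}. Here $\lambda_0(U)$ is computed at an exact minimiser $x_0$.

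\begin{cor}\label{C: trees}
Let $G$ act by automorphisms on a simplicial tree with edges of length $\rho$, and suppose that only the identity fixes a segment of length $L>0$ pointwise. Let $U\subset G$ be a finite set that lies in no infinite virtually cyclic subgroup and satisfies $\lambda_0(U)\ge2\cdot10^4L$. Then \eqref{E: main} holds with $\alpha=10^{-7}\min\{1,\rho/L\}$, and $|U^n|\ge(\alpha|U|)^{[(n+1)/2]}$ for all $n\ge1$.
\end{cor}

\subsection{Strategy of proofs}

We describe the idea for a free group acting on its Cayley tree. A \emph{median} of a finite set of points is a point $m$ such that, from wherever one looks, a definite proportion of the set lies behind $m$. Let $M$ consist of the medians of all the sets $Vx$, where $V$ is a large part of $U$ and $x$ is any point. There are two cases.

\begin{description}
\item[Case 1 (Branching)] The set $M\cup UM$ contains three points that span a tripod. The translates of this tripod by $W$ have distinct centres. Hence they span a tree with at least $|W|$ branch points, and therefore with at least $|W|$ leaves. Each leaf is a translate of a median. It has behind it on the order of $|U|$ points of $WUx$ or $WU^2x$, for one of three values of $x$. Different leaves have disjoint sets behind them, and \eqref{E: main} follows.
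\item[Case 2 (Aligned)] The set $M\cup UM$ lies on a line. Then, for $a\in M$, most points of $Ua$ lie between two points of $M$. If $M$ is bounded, most elements of $U$ therefore preserve the segment spanned by $M$, and $U$ is small. If $M$ is unbounded and $U$ is not small, then $U$ preserves the pair of ends of the line.
\end{description}

In a hyperbolic space we replace the count of leaves by a count of points that can be told apart at distance $t$ from an origin, and we let $t$ grow. For Theorem \ref{T: powers}, the only inputs are the four point inequality, basic properties of the boundary, and the two classical facts recalled in Example \ref{Ex: groups}. There are no reduced products, periodic elements, ping-pong arguments or tree approximations.

Several ingredients have antecedents. Medians are a coarse form of the classical centroid of a weighted tree. We find them by moving a point towards a majority, as is done for the energy in \cite[Lemma 6.2]{DS20}, following \cite[Lemma 1]{Saf11}. A relative of our count is the theorem of Benjamini and Eldan \cite{BE12} that the convex hull of $n$ points in real hyperbolic space has volume $O(n)$. Comparing separated sets at successive scales is a familiar device in the theory of nets, see for instance \cite{HM06}.

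\subsection{Structure of the paper}

Section \ref{S: medians} introduces medians and tripods. The branching case is treated in Section \ref{S: branching} and the aligned case in Section \ref{S: aligned}, which ends with the proof of Theorems \ref{T: powers} and \ref{T: expansion}. Section \ref{S: acylindrical} is needed only for Theorem \ref{T: acylindrical} and Corollary \ref{C: trees}.

\section{Medians and tripods}\label{S: medians}

\subsection{Hyperbolic spaces}

For the material of this subsection see \cite{Gro87,GH90}. Let $X$ be a geodesic space, and let $[x,y]$ denote a geodesic from $x$ to $y$. The Gromov product $(p,q)_x=\frac12(|p-x|+|q-x|-|p-q|)$ satisfies
$$0\le(p,q)_x\le|p-x|\quad\text{and}\quad(p,q)_x+(x,q)_p=|p-x|.$$
We use these relations without comment. We assume that $X$ is \emph{$\delta$--hyperbolic} for some $\delta>0$, that is,
\begin{equation}\label{E: four points}
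(p,r)_x\ge\min\{(p,q)_x,(q,r)_x\}-\delta\quad\text{for all }p,q,r,x\in X.
\end{equation}
Two applications of \eqref{E: four points}, along the chain $p,y,z,q$, show that triangles are thin:
\begin{equation}\label{E: thin}
p\in[x,y],\ q\in[x,z],\ |p-x|=|q-x|\le(y,z)_x\quad\Longrightarrow\quad|p-q|\le4\delta.
\end{equation}
We fix an arbitrary origin $o\in X$ and write $\|p\|=|p-o|$ and $(p,q)=(p,q)_o$. Expanding the products gives
\begin{equation}\label{E: identity}
(p,q)_m=\|m\|+(p,q)-(m,p)-(m,q).
\end{equation}

A sequence $(p_n)$ converges to a point of the boundary $\partial X$ if $(p_n,p_{n'})\to\infty$ as $n,n'\to\infty$. In this case a sequence $(q_n)$ converges to the same point if and only if $(p_n,q_n)\to\infty$. If $(q_n)$ converges to a different point of $\partial X$, then $(p_n,q_n)$ is bounded.

\subsection{The action}

Until the end of Section \ref{S: aligned}, a group $G$ acts on $X$ by isometries, and $\kappa\ge\delta$ and $N\ge1$ are such that the following hold.
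\begin{enumerate}
\item[(A)] The action is $(\kappa,N)$--acylindrical.
\item[(B)] If the stabiliser of a point of $\partial X$ has more than $N$ elements, then it is virtually cyclic and fixes a second point of $\partial X$.
\end{enumerate}
We put $\alpha:=\delta/(10^4N\kappa)$.

\begin{ex}[Hyperbolic groups]\label{Ex: groups}
Let $X$ be a Cayley graph of a hyperbolic group $G$. The finite subgroups of $G$ have bounded order \cite[Theorem III.$\Gamma$.3.2]{BH99}. The stabiliser of a point of $\partial X$, if infinite, is virtually cyclic and fixes a second point of $\partial X$ \cite[Chapitre 8, \S3]{GH90}. Let $N$ bound both the orders of the finite subgroups and the number of elements of word length at most $100\delta+1$. For any $x,y\in X$, at most $N$ elements $g$ satisfy $|gx-y|\le100\delta$. Thus (A) and (B) hold with $\kappa=\delta$, and $\alpha=1/(10^4N)$.
\end{ex}

\subsection{Medians}

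A \emph{family} of points may contain repetitions. Its members are counted with multiplicity, and subfamilies are identified with sets of indices.

\begin{df}
A point $m$ is a \emph{median} of a finite non-empty family $P$ of points of $X$ if, for every $y\in X$, at least a third of the members $p$ of $P$ satisfy $(y,p)_m\le5\delta$.
\end{df}

The inequality $(y,p)_m\le5\delta$ says that $p$ lies behind $m$ as seen from $y$. It implies
\begin{equation}\label{E: behind}
|y-p|\ge(m,p)_y\ge|y-m|-5\delta\quad\text{and}\quad(y,m)\ge(y,p)-5\delta.
\end{equation}
The last inequality follows from \eqref{E: identity}, because $(m,p)\le\|m\|$.

\begin{lem}\label{L: median}
Every finite non-empty family $P$ has a median.
\end{lem}

\begin{proof}
Choose $m$ whose mean distance to the members of $P$ is within $\delta/3$ of the infimum. Suppose that, for some $y$, more than two thirds of the members $p$ satisfy $(y,p)_m>5\delta$. Let $m'\in[m,y]$ be at distance $5\delta$ from $m$. For these members, \eqref{E: four points} gives $(m',p)_m\ge4\delta$, that is, $|m'-p|\le|m-p|-3\delta$. For the others, $|m'-p|\le|m-p|+5\delta$. Passing from $m$ to $m'$ thus lowers the mean distance by more than $\frac23\cdot3\delta-\frac13\cdot5\delta=\delta/3$, which is impossible.
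\end{proof}

\subsection{Branching and aligned sets}

Let $U\subset G$ be finite and non-empty. Call $V\subset U$ \emph{large} if $|V|\ge|U|/8$. For $x\in X$, write $Vx$ for the family $(vx)_{v\in V}$. We set
$$M:=\{m\in X\mid m\text{ is a median of }Vx\text{ for some large }V\subset U\text{ and some }x\in X\}$$
and $Z:=M\cup UM$.

\begin{df}
Three points $m_1,m_2,m_3$ form a \emph{tripod} if each of $(m_2,m_3)_{m_1}$, $(m_1,m_3)_{m_2}$ and $(m_1,m_2)_{m_3}$ is at least $13\kappa$. The set $U$ is \emph{branching} if $Z$ contains a tripod, and \emph{aligned} otherwise.
\end{df}

\section{The case of branching sets}\label{S: branching}

\begin{prop}\label{P: branching}
If $U$ is branching, then $|WU^2|\ge\alpha|W||U|$ for every finite $W\subset G$.
\end{prop}

For the rest of this section we fix $W$ and a tripod $m_1,m_2,m_3$ in $Z$.

\subsection{Translates of the tripod}

Renumber the three points so that the set
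$$W':=\{w\in W\mid(wm_1,wm_2)\ge(wm_1,wm_3)\text{ and }(wm_1,wm_2)\ge(wm_2,wm_3)\}$$
has at least $|W|/3$ elements. Informally, these are the $w$ for which the first two legs of the translated tripod point away from $o$. The lengths of these legs are
$$\ell_1:=(m_2,m_3)_{m_1}\ge13\kappa\quad\text{and}\quad\ell_2:=(m_1,m_3)_{m_2}\ge13\kappa.$$
For $w\in W'$, the products $(wm_1,wm_3)$ and $(wm_2,wm_3)$ differ by at most $\delta$, by \eqref{E: four points}. Hence \eqref{E: identity} gives
\begin{equation}\label{E: legs}
\ell_i-\delta\le\|wm_i\|-(wm_1,wm_2)\le\ell_i+\delta\qquad(i=1,2).
\end{equation}
We sort the translates by the height at which they branch. For $t\in\{0,\delta,2\delta,\ldots\}$ let
$$W_t:=\{w\in W'\mid t\le(wm_1,wm_2)<t+\delta\}.$$
By \eqref{E: legs}, $\|wm_i\|\ge t+12\kappa$ for $w\in W_t$ and $i=1,2$.

\begin{lem}[Separation]\label{L: separation}
There is $W^*_t\subset W_t$ with $|W^*_t|\ge|W_t|/(4N)$ such that $(wm_i,w'm_j)<t+4\kappa$ for all distinct pairs $(w,i)$ and $(w',j)$ in $W^*_t\times\{1,2\}$.
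\end{lem}

\begin{proof}
Fix $z\in X$ and $i\in\{1,2\}$. We claim that at most $N$ elements $w\in W_t$ satisfy $(wm_i,z)\ge t+4\kappa$.

For $s\in\{\delta,\delta+\kappa\}$, let $c_s\in[m_1,m_2]$ be at distance $\ell_i-s$ from $m_i$. Let $w$ be as in the claim, and put $h=\|wm_i\|-\ell_i+s$. By \eqref{E: legs},
$$\ell_i-s\le(o,wm_{3-i})_{wm_i}\quad\text{and}\quad t+s-\delta\le h\le t+s+2\delta\le(wm_i,z).$$
By \eqref{E: thin}, the point $wc_s$ is $4\delta$--close to the point of $[o,wm_i]$ at distance $h$ from $o$, and hence $8\delta$--close to the point of $[o,z]$ at distance $h$ from $o$. As $w$ varies, $h$ varies by at most $3\delta$. So any two elements $w,w'$ as in the claim satisfy $|wc_s-w'c_s|\le19\delta$ for both values of $s$. The two points $c_s$ are $\kappa$ apart, and the claim follows from (A).

Now pick $w\in W_t$, put it in $W^*_t$, and discard all $w'\in W_t$ such that $(wm_i,w'm_j)\ge t+4\kappa$ for some $i,j\in\{1,2\}$. This discards at most $4N$ elements, among them $w$. Repeat until nothing is left. The required inequality holds by construction if $w\ne w'$, and by the definition of $W_t$ if $w=w'$.
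\end{proof}

\subsection{Counting in shadows}

For $i=1,2$, the point $m_i$ is a median of a family $g_iV_ix_i$, where $g_i\in U\cup\{1\}$, the set $V_i\subset U$ is large, and $x_i\in X$. Let $\Omega$ be the family of the points $gx_i$, indexed by the pairs $(g,i)$ with $i\in\{1,2\}$ and $g\in Wg_iV_i$. Since $|WU|\le|WU^2|$, we have
$$|\Omega|\le2|WU^2|.$$
For $z\in X$ and $t\in\mathbb R$, define the \emph{shadow}
$$S(z,t):=\{p\in\Omega\mid(p,z)\ge t\}.$$
Let $k:=\lceil|U|/24\rceil$. If $w\in W_t$, then $wm_i$ is a median of the subfamily $wg_iV_ix_i$ of $\Omega$. By \eqref{E: behind} with $y=o$, at least $k$ of its members $p$ satisfy $(p,wm_i)\ge\|wm_i\|-5\delta\ge t+7\kappa$. We can therefore choose
\begin{equation}\label{E: A}
A_{w,i}\subset S(wm_i,t+7\kappa)\quad\text{with}\quad|A_{w,i}|=k.
\end{equation}

\begin{df}
A subfamily $Q\subset\Omega$ is \emph{$t$--sparse} if $|Q\cap S(z,t)|\le k$ for all $z\in X$. We denote by $\sigma(t)$ the largest cardinality of a $t$--sparse subfamily.
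\end{df}

The function $\sigma$ is non-decreasing and takes values in $[0,|\Omega|]$. The next lemma expresses that each branch point creates a new leaf: one shadow is traded for two.

\begin{lem}[Exchange]\label{L: exchange}
For $t\in\{0,\delta,2\delta,\ldots\}$ we have $\sigma(t+7\kappa)\ge\sigma(t-\delta)+k|W^*_t|$.
\end{lem}

\begin{proof}
Put $T=t+7\kappa$. Take a $(t-\delta)$--sparse subfamily of cardinality $\sigma(t-\delta)$, and remove from it the shadows $S(wm_1,t-\delta)$ for $w\in W^*_t$. What remains is a subfamily $Q$ with $|Q|\ge\sigma(t-\delta)-k|W^*_t|$. Let $Q'$ be the union of $Q$ and the $A_{w,i}$ for $(w,i)\in W^*_t\times\{1,2\}$.

We claim that a shadow $S(z,T)$ that meets one of these $A_{w,i}$ is disjoint from all the others and from $Q$. Let $p\in S(z,T)\cap A_{w,i}$ and $q\in S(z,T)$. Applying \eqref{E: four points} along the chain $q,z,p,wm_i$ gives
$$(q,wm_i)\ge T-2\delta.$$
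As $(wm_i,wm_1)\ge t$, one more application gives $(q,wm_1)\ge t-\delta$, so $q\notin Q$. If $q\in A_{w',j}$ with $w'\in W_t^*$, then in the same way $(wm_i,w'm_j)\ge T-3\delta\ge t+4\kappa$, so $(w',j)=(w,i)$ by Lemma \ref{L: separation}. This proves the claim.

By the claim, each $Q'\cap S(z,T)$ lies in $Q$ or in a single $A_{w,i}$. Hence $Q'$ is $T$--sparse. By \eqref{E: A} and the claim for $z=wm_i$, the union defining $Q'$ is disjoint. Thus $\sigma(T)\ge|Q'|=|Q|+2k|W^*_t|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: branching}]
Let $d=\lceil7\kappa/\delta\rceil$, so that $d+1\le9\kappa/\delta$. By the two lemmas,
$$\frac{k|W_t|}{4N}\le\sigma(t+d\delta)-\sigma(t-\delta).$$
Sum over $t\in\{0,\delta,2\delta,\ldots\}$. The right-hand side telescopes, and we obtain
$$\frac{|U|}{24}\cdot\frac{|W|}{12N}\le\frac{k|W'|}{4N}\le(d+1)|\Omega|\le\frac{18\kappa}{\delta}\,|WU^2|.$$
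Since $24\cdot12\cdot18<10^4$, the proposition follows.
\end{proof}

\section{The case of aligned sets}\label{S: aligned}

\subsection{Bounded sets of medians}

\begin{prop}\label{P: bounded}
Suppose that $U$ is aligned and $M$ is bounded. Then there are $a,b\in X$ such that, for at least half of the $u\in U$, one of the points $ua,ub$ is $100\kappa$--close to $a$ and the other is $100\kappa$--close to $b$.
\end{prop}

\begin{proof}
We first show that $Z$ lies along a segment. Choose $e,f\in Z$ with $|e-f|\ge\diam Z-\delta$. For $p\in Z$ we have
$$(e,f)_p-(p,f)_e=|p-f|-|e-f|\le\delta,$$
and likewise $(e,f)_p-(p,e)_f\le\delta$. As $e,f,p$ do not form a tripod, it follows that
\begin{equation}\label{E: segment}
(e,f)_p\le14\kappa,
\end{equation}
or equivalently $(p,f)_e\ge|e-p|-14\kappa$. For $p,q\in Z$, \eqref{E: four points} now gives $(p,q)_e\ge\min\{|e-p|,|e-q|\}-15\kappa$, that is,
\begin{equation}\label{E: coordinate}
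|p-q|\le\big|\,|e-p|-|e-q|\,\big|+30\kappa.
\end{equation}
The same holds with $f$ in place of $e$.

Next we take the two ends of $M$. Choose $a,b\in M$ with $|e-a|\le d(e,M)+\delta$ and $|f-b|\le d(f,M)+\delta$, where $d(\cdot,M)$ is the distance to $M$. For any $x\in X$, the set
$$V=\{u\in U\mid|e-ux|<|e-a|-6\delta\}$$
is not large. Otherwise a median $m$ of $Vx$ would belong to $M$, whereas \eqref{E: behind} with $y=e$ would give $|e-m|<|e-a|-\delta\le d(e,M)$. The same holds with $f,b$ in place of $e,a$. Taking $x=a$ and $x=b$, we exclude four sets of fewer than $|U|/8$ elements each. So, for at least half of the $u\in U$,
\begin{equation}\label{E: inside}
|e-ux|\ge|e-a|-6\delta\quad\text{and}\quad|f-ux|\ge|f-b|-6\delta\qquad(x=a,b).
\end{equation}

Fix such a $u$, and name the points $ua,ub\in Z$ as $p,q$, so that $|e-p|\le|e-q|$. By \eqref{E: coordinate} and \eqref{E: segment},
\begin{align*}
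|e-p|+|p-q|+|q-f|&\le|e-q|+|q-f|+30\kappa\le|e-f|+58\kappa\\
&\le|e-a|+|a-b|+|b-f|+58\kappa.
\end{align*}
Since $|p-q|=|a-b|$, the numbers $|e-p|-|e-a|$ and $|f-q|-|f-b|$ have sum at most $58\kappa$. By \eqref{E: inside} both are at least $-6\kappa$, so both have absolute value at most $64\kappa$. Now \eqref{E: coordinate} gives $|p-a|\le94\kappa$, and its analogue for $f$ gives $|q-b|\le94\kappa$.
\end{proof}

\subsection{Unbounded sets of medians}

\begin{prop}\label{P: unbounded}
Suppose that $U$ is aligned, $M$ is unbounded and $|U|>2N$. Then $\langle U\rangle$ is virtually cyclic.
\end{prop}

\begin{proof}
By \eqref{E: identity}, three points form a tripod as soon as their pairwise products at $o$ are at most some number $C$ and their distances from $o$ are at least $2C+13\kappa$. Hence $Z$ has at most two limit points in $\partial X$. Writing $\Lambda\subset\partial X$ for the set of limit points of $M$, we get
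\begin{equation}\label{E: two ends}
|\Lambda\cup U\Lambda|\le2.
\end{equation}

The set $\Lambda$ is not empty. For a Cayley graph this follows from the compactness of $X\cup\partial X$. In general, take the origin $o$ in $M$, and let $p_n\in M$ with $\|p_n\|\to\infty$. As $o,p_n,p_{n'}$ do not form a tripod, $(p_n,p_{n'})$ is either less than $13\kappa$ or greater than $\min\{\|p_n\|,\|p_{n'}\|\}-13\kappa$. By Ramsey's theorem, the same alternative holds for all pairs in a subsequence. The first alternative would produce a tripod, so the second holds and the subsequence converges to a point of $\partial X$.

Let $\xi\in\Lambda$. By \eqref{E: two ends}, there is $V\subset U$ with $|V|\ge|U|/2>N$ whose elements all send $\xi$ to the same point. Fix $v_0\in V$. The stabiliser $E$ of $\xi$ contains $v_0^{-1}V$. By (B), it is virtually cyclic and fixes a point $\xi'\ne\xi$ of $\partial X$.

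Let $\eta\in\{\xi,\xi'\}$, and let $(x_n)$ be a sequence in $X$ converging to $\eta$. Then $vx_n\to v\eta=v_0\eta$ for every $v\in V$. Let $m_n\in M$ be a median of $Vx_n$. By \eqref{E: behind} with $y=v_0x_n$,
$$(v_0x_n,m_n)\ge\min_{v\in V}\,(v_0x_n,vx_n)-5\delta\longrightarrow\infty.$$
Thus $m_n\to v_0\eta$. So $\Lambda$ contains the two points $v_0\xi$ and $v_0\xi'$. By \eqref{E: two ends}, it contains no others and is preserved by every element of $U$. A subgroup of index at most two in $\langle U\rangle$ therefore fixes $v_0\xi$, and so lies in the virtually cyclic group $v_0Ev_0^{-1}$.
\end{proof}

\subsection{Growth in hyperbolic groups}

\begin{proof}[Proof of Theorems \ref{T: powers} and \ref{T: expansion}]
Let $X$, $N$ and $\kappa=\delta$ be as in Example \ref{Ex: groups}. If $|U|\le4N$, then $\alpha|U|\le1$, and \eqref{E: main} holds because $|WU^2|\ge|W|$.

Let $|U|>4N$, and suppose that $U$ is aligned. By Proposition \ref{P: unbounded}, $M$ is bounded. By Proposition \ref{P: bounded}, more than $2N$ elements send $a$ to within $100\delta$ of $a$ or of $b$. This contradicts the choice of $N$. Hence $U$ is branching, and Proposition \ref{P: branching} gives \eqref{E: main}. This proves Theorem \ref{T: expansion}, and Theorem \ref{T: powers} follows by the induction given in the introduction.
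\end{proof}

\section{The case of acylindrical actions}\label{S: acylindrical}

We now assume only (A). We have to check (B), and to allow for the possibility that many elements almost fix the point $a$ of Proposition \ref{P: bounded}.

\subsection{Consequences of acylindricity}

For $r>0$ put $N(r):=N\lceil r/(40\delta)\rceil$. The first lemma is a variant of \cite[Proposition 5.31]{DGO17}.

\begin{lem}\label{L: scale}
Let $r>0$ and $a,b,a',b'\in X$.
\begin{enumerate}
\item At most $N(r)$ elements $g$ satisfy $|ga-a'|\le r$ and $(gb,b')_{ga}\ge r+\kappa$.
\item If $|a-b|\ge2r+\kappa$, at most $N(r)$ elements $g$ satisfy $|ga-a'|\le r$ and $|gb-b'|\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be as in (1). For $s\in\{r,r+\kappa\}$, let $c_s\in[a,b]$ be at distance $s$ from $a$. We have $s\le(gb,b')_{ga}$ and $|ga-b'|-s\le(ga,a')_{b'}$. Applying \eqref{E: thin} at $ga$ and then at $b'$, we see that $gc_s$ is $8\delta$--close to the point of $[b',a']$ at distance $|ga-b'|-s$ from $b'$.

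The number $|ga-b'|$ lies in a fixed interval of length $2r$, which we cover by $\lceil r/(40\delta)\rceil$ intervals of length $80\delta$. If $g$ and $g'$ give numbers in the same interval, then $|gc_s-g'c_s|\le96\delta$ for both values of $s$. So (1) follows from (A). In the situation of (2) we have $(gb,b')_{ga}\ge|a-b|-r\ge r+\kappa$, and (1) applies.
\end{proof}

By (2), the action of every subgroup $E$ of $G$ is acylindrical in the sense of \cite{Bow08}. Osin's theorem \cite[Theorem 1.1]{Osi16} then says that one of the following holds: $E$ has bounded orbits; $E$ is virtually cyclic and contains a loxodromic element; or $E$ contains infinitely many loxodromic elements whose pairs of fixed points in $\partial X$ are disjoint. The next lemma is well known; we prove it to keep track of the constants.

\begin{lem}\label{L: B}
For every subgroup with bounded orbits there is a point that each of its elements moves by at most $6\delta$. Moreover, \textup{(B)} holds.
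\end{lem}

\begin{proof}
Let $Y$ be a bounded orbit of a subgroup $E$, and let $R(x)=\sup_{y\in Y}|x-y|$. Choose $x$ with $R(x)\le\inf R+\delta$. Let $g\in E$, and let $m$ be the midpoint of $[x,gx]$. For every $y\in Y$, one of $(x,y)_m$ and $(gx,y)_m$ is at most $\delta$, by \eqref{E: four points}. As $R(gx)=R(x)$, this gives $R(m)\le R(x)-\frac12|gx-x|+2\delta$. Hence $|gx-x|\le6\delta$.

Now let $E$ be the stabiliser of $\xi\in\partial X$. The third case of Osin's theorem is excluded, as all elements of $E$ fix $\xi$. In the second case, a power of the loxodromic element generates a normal subgroup of $E$. So $E$ preserves its pair of fixed points, one of which is $\xi$, and hence fixes both. In the first case, take $x$ as above and a sequence $y_n\to\xi$. Then $(gy_n,y_n)_{gx}\to\infty$ for every $g\in E$. Lemma \ref{L: scale}(1), with $a=a'=x$ and $b=b'=y_n$ for large $n$, shows that every finite subset of $E$ has at most $N(6\delta)=N$ elements.
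\end{proof}

\subsection{Sets that almost fix a point}

The next lemma plays the role of the case of concentrated energy in \cite[Section 5]{DS20}; see also \cite[Lemma 2.4]{But13}.

\begin{lem}\label{L: fixed}
Let $r>0$ and $a\in X$. Let $V\subset G$ be a finite set with $|va-a|\le r$ for all $v\in V$, and let $h\in G$ satisfy $|ha-a|\ge2(r+\kappa)$. Then, for every finite $W\subset G$,
$$|WV|+|WhV|\ge\frac{|W||V|}{N(r)}.$$
\end{lem}

\begin{proof}
For $w\in W$, the products $(wha,o)_{wa}$ and $(wa,o)_{wha}$ add up to $|ha-a|$. So $W=W_1\cup W_2$, where the first product is at least $r+\kappa$ on $W_1$ and the second is at least $r+\kappa$ on $W_2$.

Fix $g\in G$. If $g=wv$ with $w\in W_1$ and $v\in V$, then $|wa-ga|\le r$. By Lemma \ref{L: scale}(1) with $b=ha$, $a'=ga$ and $b'=o$, there are at most $N(r)$ such $w$. Hence $|W_1V|\ge|W_1||V|/N(r)$. The same argument, applied to $W_2h$ with $b=h^{-1}a$, gives $|W_2hV|\ge|W_2||V|/N(r)$.
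\end{proof}

\subsection{Growth for acylindrical actions}

\begin{proof}[Proof of Theorem \ref{T: acylindrical}]
We may assume that $|U|>1/\alpha=10^4N\kappa/\delta$, since otherwise \eqref{E: main} is trivial.

We first show that every point is moved by at least $10^3\kappa$ by some element of $U$. Suppose that this fails for a point $y$. Then $\lambda_0(U)\ge10^4\kappa$ forces $|x_0-y|\ge4500\kappa$. By the choice of $x_0$, the mean of $|ux_0-x_0|$ over $U$ is at most $1001\kappa$. So at least half of the elements of $U$ move both $x_0$ and $y$ by at most $2002\kappa$. Lemma \ref{L: scale}(2) gives $|U|\le2N(2002\kappa)<1/\alpha$, a contradiction.

By Lemma \ref{L: B}, the group $\langle U\rangle$ is therefore infinite, and so, by hypothesis, it is not virtually cyclic. By the same lemma, Sections \ref{S: branching} and \ref{S: aligned} apply. If $U$ is branching, Proposition \ref{P: branching} gives \eqref{E: main}.

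If $U$ is aligned, then $M$ is bounded by Proposition \ref{P: unbounded}. Let $a,b$ be given by Proposition \ref{P: bounded}. We have $|a-b|<201\kappa$, since otherwise Lemma \ref{L: scale}(2) would give $|U|\le4N(100\kappa)<1/\alpha$. Hence the set $V$ of elements of $U$ that move $a$ by at most $301\kappa$ has cardinality at least $|U|/2$. Choose $h\in U$ with $|ha-a|\ge10^3\kappa$. As $N(301\kappa)\le9N\kappa/\delta$, Lemma \ref{L: fixed} gives
$$2|WU^2|\ge|WV|+|WhV|\ge\frac{\delta}{18N\kappa}\,|W||U|.$$
This proves \eqref{E: main}. The bound on $|U^n|$ follows by induction, as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: trees}]
Regard the tree as a $\delta$--hyperbolic space with $\delta=\min\{L,\rho\}/200$. Suppose that $|x-y|\ge2L$ and that $g$ moves both $x$ and $y$ by at most $100\delta$. Since $100\delta<\rho$, the automorphism $g$ has a fixed point. It therefore fixes the midpoints of $[x,gx]$ and $[y,gy]$, which are at least $L$ apart. So $g=1$. The action is thus $(2L,1)$--acylindrical, and Theorem \ref{T: acylindrical} applies with the constant $\min\{1,\rho/L\}/(4\cdot10^6)$.
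\end{proof}

\end{document}
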